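\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tV}{\widetilde{V}}
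\newcommand{\pH}{{}^{p}\!H}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lt}{\otimes^{\mathrm{L}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Local cohomology and Gauss--Manin systems]{Local cohomology modules and Gauss--Manin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which $D$-modules are local cohomology modules of a smooth complex algebra $R$. Up to adjoining variables, they turn out to be exactly the Gauss--Manin modules of morphisms of varieties. In an optimal range of degrees no new variable is needed, and the Gauss--Manin module is isomorphic to $H^4_\fp(R)$ for a prime $\fp$ of height three. In particular, every $H^i_I(R)$ with $i\ge5$ has this form, whereas third local cohomology modules do not suffice. We also show that the whole local cohomology of any ideal reappears as the higher local cohomology of a prime defining a normal Gorenstein ring. Finally, a holonomic module becomes a subquotient of a local cohomology module after adjoining variables if and only if its composition factors are of geometric origin.
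\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the coordinate ring of a smooth connected complex affine variety $X$ of dimension $n$, for instance a polynomial ring, and let $I\subseteq R$ be an ideal. Since the work of Lyubeznik \cite{Ly93}, the modules $H^j_I(R)$ have been studied through the action of the ring $D_R$ of differential operators. They have the following properties:
\begin{itemize}
\item[i)] $H^j_I(R)$ is a regular holonomic $D_R$-module.
\item[ii)] Its support has codimension at least $j$.
\item[iii)] Its Bass numbers are finite, and its injective dimension is at most the dimension of its support.
\end{itemize}
The Bass numbers $\lambda_{p,i}(R_\fM/IR_\fM)=\mu^p(\fM,H^{n-i}_I(R))$ at a maximal ideal form the {\it Lyubeznik table}. \`Alvarez Montaner and Yanagawa \cite{AY} considered the problem of describing the possible tables, and found new constraints on them. Behind this numerical problem there is a structural one, which is our subject: {\it which $D$-modules are local cohomology modules?}

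\vskip 2mm

The modules $H^j_I(R)$ are well understood for monomial ideals \cite{Yan01}, for face rings of simplicial posets \cite{SY}, for generic determinantal ideals \cite{RW,LR}, and for isolated singularities \cite{Og,GS,HP}; see \cite{WZ} for a survey. Converse results, in which one prescribes a module and looks for an ideal, are classical for the modules $H^i_\fM(R/I)$ of finite length \cite{EG,Rao}. Here we prove such results for $H^j_I(R)$. The natural sources of regular holonomic modules are the {\it Gauss--Manin modules} $H^k(f_+\cO_U)$ of morphisms $f:U\to X$ from smooth varieties. They include the Picard--Fuchs equations of all families of varieties, together with their degenerations. Local cohomology in degrees $j\ge2$ is the case where $f$ is an open immersion. We will see that this very special case already contains all the others.

\vskip 2mm

In Section 2 we prove the main result, Theorem~\ref{main}. If $U$ has dimension $m$ and $k+n-m\ge5$, it provides a prime $\fp\subseteq R$ of height three and an isomorphism of $D_R$-modules
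$$H^k(f_+\cO_U)\cong H^4_\fp(R),$$
whenever the left side is nonzero. Nothing is assumed about $f$. The numerical condition can always be reached by adjoining variables to $R$, so up to this operation {\it local cohomology modules and Gauss--Manin modules are the same class}. The theorem also shows that every module $H^i_I(R)$ with $i\ge5$, and every finite direct sum of such modules, is the fourth local cohomology of a single prime. The closest earlier results are those of Hellus \cite{He}, who reduced the finiteness of associated primes to degrees two and three, and of Huneke, Katz and Marley \cite{HKM} and Hochster and Jeffries \cite[Proposition 2.8]{HJ}, who rewrite $H^i_I$ as a third local cohomology module when $I$ is generated by $i$ elements.

\vskip 2mm

In Section 3 we show that both numbers in the main theorem are optimal. Unlike the modules treated in \cite{HKM,HJ}, a general local cohomology module cannot be moved to degree three. Moreover, some Gauss--Manin modules with $k+n-m=4$ are not local cohomology modules of $R$ in any degree. We do not determine which modules occur in degree three.

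\vskip 2mm

In Section 4 we turn to rings with good singularities. In positive characteristic a Cohen--Macaulay prime has only one nonzero local cohomology module \cite{PS}, so its Lyubeznik table is trivial. The table is also trivial for sequentially Cohen--Macaulay monomial ideals (see \cite[Section 4]{AY}). Determinantal ideals are well-known exceptions in characteristic zero. Theorem~\ref{gor} says that the failure is as large as possible: any sequence $(H^i_I(R))_{i\ge0}$ is, after adjoining variables, the complete sequence of higher local cohomology modules of a prime with normal Gorenstein quotient.

\vskip 2mm

Section 5 describes the abelian category that local cohomology modules generate. By Theorem~\ref{subq}, the only condition for a holonomic module to be a subquotient of one of them, after adjoining variables, is that its composition factors be of geometric origin. The proof combines the main theorem with ideas from the theory of Nori motives \cite{Jac,JT}. These ideas are not used elsewhere in the paper, so this section comes last.

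\section{Gauss--Manin modules are local cohomology modules}

A {\it variety} is a reduced quasi-projective scheme over $\CC$, possibly reducible. Throughout, $X=\Spec R$ is smooth and connected of dimension $n$. Sheaves are algebraically constructible sheaves of $\CC$-vector spaces in the classical topology, and $f_!$, $f_*$ denote derived functors. For a locally closed set $T$ we write $\CC_T$ for the constant sheaf on $T$ extended by zero.

\subsection{Gauss--Manin modules}
We use the Riemann--Hilbert correspondence in the following form (see \cite[Chapter 7]{HTT}). The solution functor $\Sol$ is an anti-equivalence from bounded regular holonomic complexes to $D^b_c(X)$. The functor $\Sol(-)[n]$ is an exact anti-equivalence from regular holonomic modules to perverse sheaves. With this shift by the dimension, $f_+$ corresponds to $f_!$.

For $K\in D^b_c(X)$, let $\cM(K)$ be the complex with $\Sol\cM(K)=K$, and let $\cM^i(K)$ be its $i$-th cohomology module. Thus $\cM^i(K)$ corresponds to the perverse sheaf $\pH^{n-i}(K)$, and a distinguished triangle $K'\to K\to K''$ gives an exact sequence
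\begin{equation}\label{les}
\cdots\to\cM^{i-1}(K')\to\cM^i(K'')\to\cM^i(K)\to\cM^i(K')\to\cdots.
\end{equation}
Compatibility with direct images, applied to open immersions, gives
$$\cM^i(\CC_{V(I)})\cong H^i_I(R)\quad\text{and}\quad \cM^i(K\otimes\CC_{\{h\ne0\}})\cong\cM^i(K)_h\quad(h\in R).$$

\begin{definition}
The {\it Gauss--Manin modules} of a morphism of varieties $f:U\to X$ are the $D_R$-modules $G^i(U/X):=\cM^i(f_!\CC_U)$.
\end{definition}

If $U$ is smooth of pure dimension $m$, then $G^i(U/X)=H^{i+m-n}(f_+\cO_U)$. On the other hand $H^i_I(R)=G^i(V(I)/X)$, and for $i\ge2$ this is also $G^{i-1}(U/X)$ for $U=X\setminus V(I)$.

\vskip 2mm

To {\it adjoin $N$ variables} to a $D_R$-module $M$ is to replace it by
$$\iota_+M=M\otimes_\CC H^N_{(y_1,\dots,y_N)}(\CC[y_1,\dots,y_N]),$$
where $\iota:X\to X\times\bA^N$ is the zero section. By Kashiwara's equivalence no information is lost. We have
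\begin{equation}\label{shift}
\iota_+G^i(U/X)\cong G^{i+N}(U/X\times\bA^N).
\end{equation}

\vskip 2mm

We can now state the central theorem of the paper.

\begin{theorem}\label{main}
Let $U\to X$ be any morphism of varieties, and let $4\le j<i\le n$. Then there is a prime ideal $\fp\subseteq R$ of height $j-1$ such that
$$H^j_\fp(R)\cong G^i(U/X)$$
as $D_R$-modules.
\end{theorem}

The condition $i\le n$ is harmless, since $G^i(U/X)=0$ for $i>n$ by the next lemma.

\begin{lemma}\label{codim}
Let $K\in D^b_c(X)$.
\begin{itemize}
\item[i)] If $\cH^t(K)=0$ for $t<0$, then $\codim\Supp\cM^i(K)\ge i$ for all $i$.
\item[ii)] If $\codim\Supp\cH^t(K)\ge a+t$ for all $t$, then $\cM^i(K)=0$ for $i<a$.
\end{itemize}
\end{lemma}

\begin{proof}
Stratify $X$ by smooth connected affine subvarieties on which all $\cH^t(K)$ are locally constant. Then $K$ is an iterated extension of complexes $u_!\cL[-t]$, where $u:T\to X$ is a stratum and $\cL=\cH^t(K)|_T$. The complex $u_!\cL[\dim T]$ is perverse \cite[4.1.3]{BBD}. Hence $\cM(u_!\cL[-t])$ is concentrated in degree $\codim T-t$ and is supported on $\overline T$. Both assertions follow from \eqref{les}.
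\end{proof}

\subsection{General complete intersections}
To prove the theorem we will compactify $U$, enclose it in a general complete intersection in $\bP^r\times X$, and project this complete intersection to $X$. Let $\pi:\bP^r\times X\to X$ be the projection. A {\it form} is a homogeneous element of positive degree in $R[T_0,\dots,T_r]$.

\begin{lemma}\label{ci}
If $\tV\subseteq\bP^r\times X$ is the zero set of $r+e$ forms, with $e\ge0$, then $G^i(\tV/X)=0$ for $i>e$.
\end{lemma}

\begin{proof}
The complement $Y$ of $\tV$ is a union of $r+e$ affine open sets. The complex $\pi_+\cO_Y$ is the derived direct image of the relative de Rham complex, placed in degrees $[-r,0]$, so its cohomology lies in degrees at most $r+e-1$. Therefore $G^i(Y/X)=H^{i+r}(\pi_+\cO_Y)$ vanishes for $i\ge e$. Since $\pi_*\CC=\bigoplus_{k=0}^r\CC_X[-2k]$, we also have $G^i(\bP^r\times X/X)=0$ for $i>0$. Now apply \eqref{les}.
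\end{proof}

\begin{lemma}\label{bertini}
Let $W\subseteq\bP^r\times X$ be closed, suppose that $Z=\pi(W)\ne X$, and let $1\le e<n$. There are $r+e$ forms whose zero set $\tV$ contains $W$ and has the following properties, where $F_x$ is the fiber of $\tV\setminus W$ over $x\in X$:
\begin{itemize}
\item[i)] The closure of $\pi(\tV\setminus W)$ is irreducible of codimension $e$.
\item[ii)] The set of $x\in Z$ with $F_x\neq\emptyset$ has codimension at least $\codim Z+e$ in $X$.
\item[iii)] For $s\ge0$, the set of $x\in X$ such that $F_x$ has more than one point and $\dim F_x\ge s$ has codimension at least $2e+2s$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $Y=(\bP^r\times X)\setminus W$. Choose finitely many forms of the same degree defining $W$. Let $L$ be the $\CC$-span of their products with the elements $T_kb$, where $b$ runs over $1$ and a finite set of generators of the $\CC$-algebra $R$. Then $L$ has no base points on $Y$, and any two distinct points of $Y$ impose independent conditions on $L$. We take $r+e$ general elements of $L$.

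The morphism from $Y$ to projective space given by $L$ is injective. By Bertini's theorem \cite[Th\'eor\`eme 6.10]{Jou}, $\tV\setminus W$ is irreducible of dimension $n-e$. Its part over $Z$ has dimension at most $(\dim Z+r)-(r+e)$, and this gives ii).

The pairs of distinct points of $Y$ in the same fiber of $\pi$ form a variety of dimension at most $n+2r$, and each pair imposes $2(r+e)$ independent conditions on $L^{r+e}$. Hence the pairs contained in $\tV\setminus W$ form a variety of dimension at most $n-2e$. Over a point $x$ as in iii), its fiber is nonempty of dimension at least $2s$. This proves iii). It also shows that $\pi$ is generically injective on $\tV\setminus W$, whence i).
\end{proof}

\subsection{Proof of the theorem}\mbox{}

\vskip 2mm

\noindent{\it Proof of Theorem~\ref{main}.}
Since $H^j_\fp(R)=G^j(V(\fp)/X)$, descending induction on $j$ reduces us to the case $i=j+1$. Put $M=G^{j+1}(U/X)$. If $M=0$, the ideal of a smooth connected subvariety of codimension $j-1$ will do. Assume that $M\ne0$.

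\vskip 2mm

{\it Step 1: reduction to a complete intersection in $X$.} This step adapts the method used by Hellus \cite{He} to raise the height of an ideal. Suppose that $U$ maps into $V(h_1,\dots,h_s)$, where $h_1,\dots,h_s$ is a regular sequence and $0\le s<j$. By Lemma~\ref{codim} i), the support $\Sigma$ of $G^j(U/X)\oplus G^{j+1}(U/X)$ has codimension at least $j$. It is a nonempty subset of $V(h_1,\dots,h_s)$. By prime avoidance we can extend the regular sequence by an element $h$ vanishing on $\Sigma$. Let $U'=U\cap\{h=0\}$. In the exact sequence
$$G^j(U/X)_h\lra G^{j+1}(U'/X)\lra G^{j+1}(U/X)\lra G^{j+1}(U/X)_h$$
the outer terms vanish, so we may replace $U$ by $U'$. After $j$ such steps, $U$ maps into a complete intersection $Z$ of codimension $j$. Notice that $\cM(\CC_Z)$ is concentrated in degree $j$.

\vskip 2mm

{\it Step 2: compactification.} For a proper $X$-variety $g:Y\to X$, let $K_Y$ be the cone of $\CC_{g(Y)}\to g_*\CC_Y$. Let $Y'\subseteq Y$ be closed. The adjunction maps define a morphism from the sequence
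$$0\to\CC_{g(Y)\setminus g(Y')}\to\CC_{g(Y)}\to\CC_{g(Y')}\to0$$
to the direct image of the Godement resolution of $0\to\CC_{Y\setminus Y'}\to\CC_Y\to\CC_{Y'}\to0$. Taking cones we obtain a distinguished triangle
\begin{equation}\label{cones}
\operatorname{Cone}\bigl(\CC_{g(Y)\setminus g(Y')}\to g_!\CC_{Y\setminus Y'}\bigr)\lra K_Y\lra K_{Y'}.
\end{equation}

Embed $U$ as a locally closed subset of $\bP^a\times Z$. Choose forms $\phi_1,\dots,\phi_b$ of a common degree $d$ that define $\overline U\setminus U$ in the closure $\overline U$, and let $T^\alpha$ run over the monomials of degree $d$. The formulas $[T^\alpha:\phi_1:\dots:\phi_b]$ and $[T^\alpha:0:\dots:0]$ give closed embeddings over $X$ of $\overline U$ and of $\bP^a\times Z$ in the same space $\bP^r\times X$. Let $W_1$ and $W_2$ be their images, and $W=W_1\cup W_2$. Then $\pi(W)=\pi(W_2)=Z$ and $W\setminus W_2\cong U$. So \eqref{cones} reads
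$$f_!\CC_U\lra K_W\lra\bigoplus_{k=1}^a\CC_Z[-2k].$$
The functor $\cM$ sends the last term to a complex in degrees at most $j-2$. Consequently
\begin{equation}\label{first}
\cM^{j+1}(K_W)\cong M.
\end{equation}

\vskip 2mm

{\it Step 3: the ideal.} Apply Lemma~\ref{bertini} to $W$ with $e=j-1$. Let $V=\pi(\tV)$, and let $\fp$ be the radical ideal of $V$. By Lemma~\ref{ci} we have $G^j(\tV/X)=G^{j+1}(\tV/X)=0$. The triangle defining $K_{\tV}$ then gives
\begin{equation}\label{second}
H^j_\fp(R)\cong\cM^{j+1}(K_{\tV}).
\end{equation}

Consider the triangle $Q\to K_{\tV}\to K_W$ given by \eqref{cones}. By base change, the stalks of $Q$ are
$$\cH^t(Q)_x=\begin{cases}0&\text{if $x\notin V$,}\\ \widetilde H^t(F_x;\CC)&\text{if $x\in V\setminus Z$,}\\ H^t_c(F_x;\CC)&\text{if $x\in Z$.}\end{cases}$$
In the second case $F_x$ is nonempty. Thus $\cH^t(Q)_x\ne0$ forces $t\ge0$ and one of two possibilities:
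\begin{itemize}
\item $F_x$ has more than one point and $2\dim F_x\ge t$. By Lemma~\ref{bertini} iii), this happens in codimension at least $2j-2+t$.
\item $F_x$ is one point, $x\in Z$ and $t=0$. By Lemma~\ref{bertini} ii), this happens in codimension at least $2j-1$.
\end{itemize}
Since $j\ge4$, the support of $\cH^t(Q)$ has codimension at least $j+2+t$. Lemma~\ref{codim} ii) gives $\cM^j(Q)=\cM^{j+1}(Q)=0$, and therefore $\cM^{j+1}(K_W)\cong\cM^{j+1}(K_{\tV})$. Together with \eqref{first} and \eqref{second}, this yields $H^j_\fp(R)\cong M$.

\vskip 2mm

{\it Step 4: the ideal is prime.} We have $V=Z\cup V'$, where $V'$ is the irreducible variety of codimension $j-1$ in Lemma~\ref{bertini} i). Suppose that $Z\not\subseteq V'$. Shrink $X$ to an affine open set that meets $Z$ and misses $V'$, such that $Z$ is smooth and the sheaves $\cH^t(\pi_*\CC_W)$ are locally constant on $Z$. Now $\tV=W$. The $t$-th of these sheaves contributes to $\cM(\pi_*\CC_W)$ only in degree $j-t$, and the one with $t=0$ is nonzero. Hence $G^j(\tV/X)\ne0$, contrary to Lemma~\ref{ci}. We conclude that $V=V'$.
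\qed

\vskip 2mm

Combining the theorem with \eqref{shift}, we get the description announced in the introduction.

\begin{corollary}\label{stable}
Every local cohomology module of $R$ is a Gauss--Manin module. Conversely, if $N\ge\max\{0,5-i\}$, then adjoining $N$ variables to a nonzero module $G^i(U/X)$ gives $H^4_\fp(R[y_1,\dots,y_N])$ for a prime $\fp$ of height three.
\end{corollary}

The next consequence involves local cohomology alone.

\begin{corollary}\label{four}
Let $n\ge5$, let $I_1,\dots,I_s\subseteq R$ be ideals, and let $i_1,\dots,i_s\ge5$. Then there is a prime $\fp\subseteq R$ of height three with
$$H^4_\fp(R)\cong H^{i_1}_{I_1}(R)\oplus\dots\oplus H^{i_s}_{I_s}(R).$$
\end{corollary}

\begin{proof}
By the theorem, each summand equals $G^5(V_k/X)$ for a closed set $V_k$. Apply the theorem again to the disjoint union of the $V_k$.
\end{proof}

\begin{example}
For a prime $\fq$ of height $h$, the only associated prime of $H^h_\fq(R)$ is $\fq$. So any nonempty finite set of primes of height at least five is the set of associated primes of some $H^4_\fp(R)$ with $\fp$ prime of height three.
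\end{example}

\begin{example}
Let $U\to\bA^1\setminus\{0,1\}$ be the Legendre family of elliptic curves, and regard $\bA^1$ as a line in $X=\bA^7$. Then $G^5(U/X)$ is the direct image of the hypergeometric equation
$$t(1-t)u''+(1-2t)u'-\tfrac14u=0.$$
Hence this equation, whose monodromy is Zariski dense in $\mathrm{SL}_2$, is the fourth local cohomology module of a prime of height three in $\CC[x_1,\dots,x_7]$.
\end{example}

\section{An obstruction in degree three}

The hypothesis $j\ge4$ was used above to make the double points of a general projection harmless. We now show that it reflects a real constraint on third local cohomology modules. For $c\ge1$, let $R=\CC[x_1,\dots,x_c,y_1,\dots,y_c]$, let $\fM$ be the ideal of the origin, and set
$$M_1=H^c_{(x_1,\dots,x_c)}(R),\qquad M_2=H^c_{(y_1,\dots,y_c)}(R).$$
For $c\ge2$, the Mayer--Vietoris sequence identifies $M_1\oplus M_2$ with the $c$-th local cohomology module of the monomial ideal $(x_1,\dots,x_c)\cap(y_1,\dots,y_c)$.

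\begin{theorem}\label{three}
Let $c\ge5$ and $A=R_\fM$. Then $(M_1\oplus M_2)_\fM$ is not isomorphic, even as an $A$-module, to $H^j_I(A)$ for any ideal $I\subseteq A$ and any $j\le3$.
\end{theorem}

The proof rests on an estimate in the spirit of the vanishing theorems of Faltings \cite{Fa} and Huneke--Lyubeznik \cite{HL}. For a complex $C$ of $A$-modules with bounded cohomology, put
$$\delta(C)=\inf\{\,t\mid H^{-t}(C\lt\kappa(\fq))\ne0\text{ for some }\fq\in\Spec A\,\}.$$

\begin{lemma}\label{delta}
The invariant $\delta$ has the following properties:
\begin{itemize}
\item[i)] $\delta(C\lt C')\ge\delta(C)+\delta(C')$.
\item[ii)] $\codim\Supp H^j(C)\ge j+\delta(C)$ for all $j$.
\item[iii)] If all the $H^j(C)$ are local cohomology modules of $A$, then
$$\delta(C)=\min_j\{\codim\Supp H^j(C)-j\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Part i) is the K\"unneth formula over the fields $\kappa(\fq)$. By the self-duality of the Koszul complex,
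$$\Ext^j_{A_\fq}(\kappa(\fq),C_\fq)\cong H^{j-\height\fq}(C\lt\kappa(\fq)).$$
If $H^j(C)_\fp\ne0$, the minimal injective resolution of $C_\fp$ is nonzero in degree $j$. So the left side is nonzero for some $\fq\subseteq\fp$, and $\height\fq\ge j+\delta(C)$. This proves ii).

For a local cohomology module $N$, the injective dimension of $N_\fq$ is at most $\dim\Supp N_\fq$ \cite[Theorem 3.4]{Ly93}. By the same isomorphism, $\delta(N)\ge\codim\Supp N$. The truncation triangles of $C$ now give one inequality in iii), and ii) gives the other.
\end{proof}

\noindent{\it Proof of Theorem~\ref{three}.}
We drop the localization from the notation. Suppose that $M=M_1\oplus M_2\cong H^j_I(A)$, with $j\le3$ and $I$ radical. By Mayer--Vietoris, deleting the minimal primes of $I$ of height greater than $j$ does not change $H^j_I(A)$. There is no minimal prime of height $j$, as it would belong to $\Supp M$. So we may assume that all minimal primes of $I$ have height less than $j$. If $j\le2$ this forces $H^j_I(A)=0$, because $A$ is factorial. Hence $j=3$.

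Set $\Gamma=\RG_I(A)$, $L=\tau^{\le2}\Gamma$, $C=\tau^{\ge3}\Gamma$ and $C'=\tau^{\ge4}\Gamma$. If a bounded complex $B$ has $I$-torsion cohomology, then $\Gamma\lt B\cong B$, so there is a triangle
\begin{equation}\label{idem}
L\lt B\lra B\lra C\lt B.
\end{equation}
Take $B=L$. Since $L\lt L$ has no cohomology above degree $4$, the complex $C\lt L$ has none above degree $3$. Taking now $B=C$, we find that $H^k(C)\cong H^k(C\lt C)$ for $k\ge4$. By Lemma~\ref{delta},
$$\delta(C')\ge2\delta(C)\qquad\text{and}\qquad\delta(C)=\min\{c-3,\delta(C')\}.$$
No prime of height at least three is minimal over $I$, so the Hartshorne--Lichtenbaum theorem and Lemma~\ref{delta} iii) give $\delta(C)\ge1$. It follows that $\delta(C)=c-3$ and $\delta(C')\ge2c-6$.

Finally take $B=M_2$ in \eqref{idem}. This shows that $H^3(C\lt M_2)=0$. The triangle $M[-3]\to C\to C'$ then yields a surjection
$$H^2(C'\lt M_2)\lra M\otimes_AM_2.$$
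The target is nonzero, since it has $M_1\otimes_AM_2\cong H^{2c}_\fM(A)$ as a summand. By Lemma~\ref{delta},
$$2c=\dim A\ge2+\delta(C')+\delta(M_2)\ge2+(2c-6)+c.$$
Thus $c\le4$, a contradiction.
\qed

\vskip 2mm

So degree four cannot be replaced by degree three in Theorem~\ref{main} or in Corollary~\ref{four}. The bound $i\ge5$ cannot be relaxed either, whatever degree of local cohomology is allowed.

\begin{example}
Let $c=5$ and $X=\bA^{10}$. Let $Z_1$ and $Z_2$ be the supports of $M_1$ and $M_2$, and let $Z_3=V(\fq)$ be an affine subspace of codimension four missing the origin. For
$$U=(Z_1\times\Gm)\sqcup(Z_2\times\Gm)\sqcup Z_3\sqcup Z_3$$
we have $G^4(U/X)=M_1\oplus M_2\oplus H^4_\fq(R)^2$. Suppose that this is $H^j_I(R)$. Localizing at $\fq$ we see that $j\le4$. By the Hartshorne--Lichtenbaum theorem $H^4_I(R)_\fq$ is zero or indecomposable, so $j\le3$. This contradicts Theorem~\ref{three}.
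\end{example}

\section{Local cohomology of normal Gorenstein domains}

The rings $R/\fp$ constructed in Section 2 are usually far from normal. One might expect good singularities to restrict the higher local cohomology, as they do in positive characteristic. Here we show that no such restriction survives the adjunction of variables. We specialize one universal example, as is done for determinantal ideals in \cite{HKM,LSW}.

\begin{theorem}\label{gor}
Let $I\subseteq R$ be any ideal. There are a polynomial ring $S$ over $R$ and a prime $\fp\subseteq S$, say of height $c$, such that $S/\fp$ is a normal Gorenstein domain of dimension $n+4$ and
$$H^{c+1+i}_\fp(S)\cong\iota_+H^i_I(R)\qquad\text{for all $i\ge0$}$$
as $D_S$-modules.
\end{theorem}

\begin{proof}
Write $I=(g_1,\dots,g_m)$. Let $A=B/J$, with $B=\CC[z_1,\dots,z_N]$, be the homogeneous coordinate ring of the anticanonical embedding of $Y=\bP^1\times\bP^{m+2}$. It is a normal Gorenstein toric ring of dimension $m+4$, so $J$ has height $c=N-m-4$.

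For $k>c$, the module $H^k_J(B)$ is supported at the origin. It is therefore a direct sum of copies of $E=H^N_{(z_1,\dots,z_N)}(B)$. By \cite{GS} (see also \cite{Og}), the number of copies is the dimension of the reduced cohomology of the link of the cone in degree $N-k-1$. This degree is less than $\dim Y$. In that range the Gysin sequence identifies the cohomology of the link with the primitive cohomology of $Y$, which is one-dimensional in degrees $0$ and $2$ and zero otherwise. We obtain a triangle
\begin{equation}\label{univ}
H^c_J(B)[-c]\lra\RG_J(B)\lra E[3-N].
\end{equation}

Choose the coordinates so that $z_1,\dots,z_m$ are general linear forms. Put $S=R[z_{m+1},\dots,z_N]$, define $\varphi:B\to S$ by $z_k\mapsto g_k$ for $k\le m$ and $z_k\mapsto z_k$ for $k>m$, and let $\fp=\varphi(J)S$.

The ring $\overline A=A/(z_1,\dots,z_m)$ is Gorenstein of dimension four, and by Bertini's theorem it is regular away from the vertex. So it is a normal domain. Since $A$ is free over $\CC[z_1,\dots,z_m]$, the ring $S/\fp=R\otimes_{\CC[z_1,\dots,z_m]}A$ is free over $R$, on lifts of a homogeneous basis of $\overline A$. Filtering by the degrees of these basis elements gives the associated graded ring $R\otimes_\CC\overline A$, so $S/\fp$ is a domain. In the same way each closed fiber of $R\to S/\fp$ has associated graded ring $\overline A$, and hence is normal and Gorenstein of dimension four. By flatness $S/\fp$ is normal and Gorenstein of dimension $n+4$. In particular $\height\fp=c$.

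Now apply to \eqref{univ} the derived inverse image of $D$-modules, whose underlying functor is $S\lt_B-$. The first term becomes a complex with no cohomology above degree $c$, and the second becomes $\RG_\fp(S)$. Since $E[-N]=\RG_{(z_1,\dots,z_N)}(B)$, the third becomes
$$\RG_{IS+(z_{m+1},\dots,z_N)}(S)[3]\cong\iota_+\RG_I(R)[3-N+m]=\iota_+\RG_I(R)[-c-1].$$
The long exact sequence in degrees greater than $c$ finishes the proof.
\end{proof}

Adjoining variables does not change Bass numbers. Hence, for a maximal ideal $\fM\supseteq I$ and $\mathfrak n=\fM S+(z_{m+1},\dots,z_N)$, we get
$$\lambda_{p,i+3}(S_{\mathfrak n}/\fp S_{\mathfrak n})=\lambda_{p,i}(R_\fM/IR_\fM)\qquad\text{for all $p$ and all $i\le n$.}$$
In other words, the Lyubeznik table of any local ring of a complex affine variety sits, moved three columns to the right, inside that of a normal Gorenstein domain. Together with Corollary~\ref{stable}, the theorem also gives:

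\begin{corollary}\label{gorGM}
After adjoining variables, every Gauss--Manin module is isomorphic to $H^j_\fp(S)$ for a prime $\fp$ such that $S/\fp$ is normal and Gorenstein.
\end{corollary}

\section{Subquotients of local cohomology modules}

A simple $D_R$-module is {\it of geometric origin} if it is a composition factor of some $H^k(g_+\cO_W)$, with $W$ smooth and $g:W\to X$ projective. We use the same name for the corresponding simple perverse sheaves. By the decomposition theorem \cite[6.2.5]{BBD}, these are direct summands of shifts of $g_*\CC_W$. Our last result says that local cohomology modules are built from these simple modules only, and that every way of assembling them occurs.

\begin{theorem}\label{subq}
For a $D_R$-module $M$, the following are equivalent:
\begin{itemize}
\item[i)] After adjoining variables, $M$ is a subquotient of some $H^j_J(R[y_1,\dots,y_N])$.
\item[ii)] $M$ is a subquotient of a Gauss--Manin module $G^i(U/X)$.
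\item[iii)] $M$ is holonomic and its composition factors are of geometric origin.
\end{itemize}
In i) one may require that $J$ be a prime of height three and $j=4$, or else that $J$ define a normal Gorenstein domain.
\end{theorem}

Given Corollary~\ref{stable}, the issue is stability under extensions. For subquotients of Nori motivic sheaves this is known from work of Jacobsen \cite{Jac} and Jacobsen--Terenzi \cite{JT}, and a Hodge-theoretic version is due to D'Addezio and Esnault \cite{DE}. We need it for the modules $G^i(U/X)$ attached to single varieties, so we give a direct proof. It uses two ideas of Beilinson: the description of unipotent local systems by relative cohomology, and the gluing of perverse sheaves \cite{Be}.

\subsection{Gauss--Manin complexes}
For a smooth variety $Y$, let $\cS(Y)$ be the class of direct summands of the complexes $f_!\CC_U[k]$, where $f:U\to Y$ is any morphism of varieties and $k\in\mathbb Z$.

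\begin{lemma}\label{six}
The classes $\cS(Y)$ are stable under finite direct sums, tensor products and Verdier duality, and under $g^*$, $g_!$, $g_*$ for morphisms $g$ of smooth varieties.
\end{lemma}

\begin{proof}
Multiplying $U$ by $\Gm$ produces $f_!\CC_U[-1]$ as a summand, so direct sums are handled by disjoint unions. Stability under $\otimes$, $g^*$ and $g_!$ follows from base change and composition. It remains to treat duality, which then gives $g_*$.

We first reduce to smooth $U$. By Jouanolou's trick we may assume that $U$ is affine, hence closed in $\bA^{a-1}\times Y\subset\bA^a\times Y$ for some $a$. Let $p:\bA^a\times Y\to Y$ be the projection. The map $p_!\CC\to f_!\CC_U$ is zero, because it factors through the map induced by $\RG_c(\bA^a,\CC)\to\RG_c(\bA^{a-1},\CC)$. So $f_!\CC_U[-1]$ is a summand of $p_!\CC_{U'}$, where $U'$ is the smooth complement of $U$.

For $U$ smooth, we must show that $f_*\CC_U\in\cS(Y)$. Factor $f$ as an open immersion $u:U\to\overline U$ followed by a projective morphism, with $\overline U$ smooth and with simple normal crossing boundary. It suffices to show that $u_*\CC_U\in\cS(\overline U)$. This complex is the tensor product of the analogous complexes for the boundary components. We may thus assume that the boundary is a smooth connected divisor $D$, the zero scheme of a section $s$ of $\cO(D)$.

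Let $g:H\to\overline U$ be the variety of pairs $(v,t)$ with $v$ in the total space of $\cO(D)$, $t\in\bA^1$ and $tv=s$. Separating $t\ne0$ from $t=0$ gives a triangle
$$\CC[-1]\oplus\CC[-2]\lra g_!\CC_H\lra\CC_D[-2]\stackrel{\partial}{\lra}\CC\oplus\CC[-1].$$
The second component of $\partial$ lies in $H^1_D(\overline U,\CC)=0$. The first is a scalar multiple of the Gysin map, whose cone is $u_*\CC_U$. The scalar can be computed on a transversal disc, hence for the multiplication map $\bA^2\to\bA^1$. It is nonzero, since otherwise $H^*_c(\bA^2,\CC)$ would have dimension three. Thus $g_!\CC_H\cong u_*\CC_U[-1]\oplus\CC[-2]$.
\end{proof}

Let $T$ be a smooth connected variety. We call a local system on $T$ {\it good} if, on some dense open set $T'$, it is a subquotient of $\cH^0(K)$ for a complex $K\in\cS(T')$ with locally constant cohomology. By Lemma~\ref{six}, good local systems are stable under subquotients, direct sums, tensor products and duals.

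\begin{lemma}\label{good}
An extension of good local systems is good.
\end{lemma}

\begin{proof}
We may assume that $d=\dim T>0$. Let $0\to\cL'\to\cL\to\cL''\to0$ be exact, with $\cL'$ and $\cL''\ne0$ good. The local homomorphisms $\cL''\to\cL$ that induce a scalar on $\cL''$ form a local system $\cE$, with an exact sequence
$$0\lra\cN\lra\cE\stackrel{\epsilon}{\lra}\CC\lra0,\qquad\cN=\cL''^{\vee}\otimes\cL'.$$
Since $\cL$ is a quotient of $\cL''\otimes\cE$, it is enough to show that $\cE$ is good. Shrink $T$ so that $\cN$ is a subquotient of $\cH^0(K)$ as in the definition.

Fix a point $o\in T$. After shrinking $T$ around $o$, local coordinates at $o$ give a morphism $p$ from the blow-up of $o$ to $\bP^{d-1}$, and the exceptional divisor is the image of a section $\sigma$. The generic fiber of $p$ is an irreducible curve with a smooth rational point, so it is geometrically irreducible. We can therefore choose a dense open set $B\subseteq\bP^{d-1}$ and an open set $C\subseteq p^{-1}(B)$ containing $\sigma(B)$, such that $C\to B$ is smooth and topologically locally trivial, with connected affine curves $C_b$ as fibers. Pull everything back to $C$. The variety $C^\circ=C\setminus\sigma(B)$ is a dense open subset of $T$. As $\sigma(B)$ maps to $o$, the local system $\sigma^*\cE$ is constant, so it has a section $e$ with $\epsilon(e)=1$.

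For a local system $\cF$ on $C$, let $\Lambda(\cF)$ be the local system on $C^\circ$ with stalks
$$\Lambda(\cF)_y=H^1(C_b,\{y,\sigma(b)\};\cF),\qquad b=p(y).$$
The other relative cohomology groups vanish, so $\Lambda$ is exact. Let $q_1,q_2$ be the projections of $C\times_BC^\circ$, and let $\Theta$ be the complement of the sections $y\mapsto(y,y)$ and $y\mapsto(\sigma p(y),y)$ of $q_2$. Then
$$\Lambda(\cH^0(K))=\cH^1\bigl(q_{2*}(q_1^*K\otimes\CC_\Theta)\bigr).$$
This is good by Lemma~\ref{six}, and so is its subquotient $\Lambda(\cN)$.

Let $\partial:\cE_y\oplus\cE_{\sigma(b)}\to\Lambda(\cE)_y$ be the coboundary, and set $\psi(v)=\partial(v,\epsilon(v)e)$ for $v\in\cE_y$. This defines a morphism of local systems on $C^\circ$. The image of $\psi(v)$ in $\Lambda(\CC)_y$ is $\partial(\epsilon(v),\epsilon(v))=0$, so $\psi$ takes values in $\Lambda(\cN)$. Moreover $\psi$ is injective on $\cN$, because a section of a local system on $C_b$ that vanishes at $\sigma(b)$ is zero. Thus $(\psi,\epsilon)$ embeds $\cE|_{C^\circ}$ in $\Lambda(\cN)\oplus\CC$.
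\end{proof}

\subsection{Gluing}
Let $\cJ_a$ be the local system on $\Gm$ whose monodromy is a unipotent Jordan block of size $a$. The groups $H^1(\Gm\times\bA^1,\{(1,0),(t,1)\};\CC)$, for $t\in\Gm$, form the local system $\cJ_2$, and $\cJ_a=\operatorname{Sym}^{a-1}\cJ_2$. By Lemma~\ref{six}, each $\cJ_a$ is therefore a summand of $\cH^0(K)$ for some $K\in\cS(\Gm)$ with locally constant cohomology.

\begin{theorem}[{Beilinson \cite{Be}; see also \cite{Re}}]\label{glue}
Let $\cP$ be a perverse sheaf on $X$, let $h\in R$, and let $u$ be the inclusion of $\{h\ne0\}$. There is a complex of perverse sheaves
$$\Psi\lra\Xi\oplus\Phi\lra\Psi$$
whose only cohomology is $\cP$, in the middle. Here $\Psi\subseteq\Xi\subseteq u_!(u^*\cP\otimes h^*\cJ_a)$ for some $a$, and $\Phi$ is supported on $\Supp\cP\cap V(h)$.
\end{theorem}

\noindent{\it Proof of Theorem~\ref{subq}.}
The implication ii) $\Rightarrow$ i) and the last assertion follow from Corollaries~\ref{stable} and \ref{gorGM}.

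\vskip 2mm

ii) $\Rightarrow$ iii). By compactification, resolution of singularities and induction on $\dim U$, the complex $f_!\CC_U$ lies in the triangulated category generated by the $g_*\CC_W$ with $W$ smooth and $g$ projective. So the composition factors of its perverse cohomology are of geometric origin.

\vskip 2mm

i) $\Rightarrow$ iii). By the previous implication on $X\times\bA^N$, the module $M$ is regular holonomic, and $\iota_*\cP$ is of geometric origin for each composition factor $\cP$ of $\Sol(M)[n]$. Then $\iota_*\cP\in\cS(X\times\bA^N)$, and so $\cP=\iota^*\iota_*\cP\in\cS(X)$. Thus $\cP$ is a summand of some $\pH^k(f_!\CC_U)$, and the previous implication applies to it.

\vskip 2mm

iii) $\Rightarrow$ ii). Regularity is stable under extensions, so $M$ corresponds to the perverse sheaf $\cP=\Sol(M)[n]$. Let $\mathcal Q$ be the class of subquotients of the perverse sheaves $\pH^0(K)$ with $K\in\cS(X)$. It is stable under finite direct sums. We show that $\cP\in\mathcal Q$ by noetherian induction on the support, and we may assume that $\cP\ne0$.

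Choose $h\in R$ such that $T=\Supp\cP\setminus V(h)$ is nonempty, smooth and connected, and $u^*\cP=\cL[\dim T]$ for a local system $\cL$ on $T$. The composition factors of $\cP$ belong to $\cS(X)$, so those of $\cL$ are good. By Lemma~\ref{good}, $\cL$ is good. Replacing $h$ by a multiple, we may assume that $\cL$ is a subquotient of $\cH^0(K)$ on all of $T$, where $K\in\cS(T)$ has locally constant cohomology. The same is then true of $\cL\otimes h^*\cJ_a$ for every $a$. Since $u_!$ is exact on perverse sheaves, $u_!(u^*\cP\otimes h^*\cJ_a)\in\mathcal Q$.

In the notation of Theorem~\ref{glue}, it follows that $\Psi,\Xi\in\mathcal Q$. The composition factors of $\Phi$ are among those of $\cP$ and $\Psi$, so they are of geometric origin. As $\Phi$ has smaller support than $\cP$, we have $\Phi\in\mathcal Q$ by induction. Finally, $\cP$ is a subquotient of $\Xi\oplus\Phi$.
\qed

\begin{example}
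The module $\CC[x^{\pm1}]\,x^\alpha$ over $\CC[x]$ satisfies the conditions of Theorem~\ref{subq} exactly when $\alpha$ is rational. Indeed, cyclic covers produce all rational exponents, and the local monodromy theorem excludes the others. In contrast, extension data are unrestricted. Any regular connection with unipotent monodromy group on a punctured affine line qualifies, however transcendental its monodromy matrices may be.
\end{example}

\end{document}
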